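\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\parr}{\mathbin{\wp}}
\newcommand{\se}{\mathtt e}
\newcommand{\sL}{\mathtt l}
\newcommand{\sR}{\mathtt r}
\newcommand{\sN}{\mathtt n}
\newcommand{\sP}{\mathtt p}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\Nat}{\mathbf N}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathbf m}

\title{Optimal bounds for paths-based criteria in proof-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Perrinel introduced conditions on the paths of a linear logic proof-net which bound the length of cut elimination for every strategy. We determine the bounds that these conditions enforce. With $S$ strata, the length is at most a tower of exponentials of height $S$ over a linear function of the size. This height is optimal; the previous one was about $3S$. If moreover the dependence and nesting relations have depths $D$ and $N$, and boxes have depth $\partial$, the length is polynomial and the optimal degree is $\Theta\big(D^{NS}\partial^{\binom{S+N}{N}-1}\big)$ for fixed $S$ and $N$. Without digging this lowers the known degree. With digging it corrects it: the degree $\partial^{O(NS)}$ stated so far is too small.
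\end{abstract}

\section{Introduction}

\paragraph{Paths-based criteria}
Light logics bound the cost of cut elimination by restricting the exponential rules~\cite{Gir,DJ,BM,RV}. Building on Dal Lago's context semantics~\cite{DL}, Perrinel~\cite{P12} replaced these restrictions by the acyclicity of some relations between boxes. \emph{Stratification} gives an elementary bound, and adding \emph{dependence control} gives a polynomial one. The bounds are strong: they hold for every reduction strategy.

\paragraph{Known bounds}
Let $G$ have $x$ edges, depth $\partial$ and $S$ strata, and let $\ell(G)$ be the length of its longest reduction. Write $2_0(y)=y$ and $2_{k+1}(y)=2^{2_k(y)}$. In~\cite{P12} the elementary bound is $2_{3S-2}(3x)$. The main theorem there states a polynomial bound of degree
\begin{equation}\label{old}
3+16N(\partial+1)^{2NS},
\end{equation}
where $N-1$ is the depth of a relation $\succcurlyeq_2$. The journal version~\cite{P17} splits this relation into \emph{dependence} and \emph{nesting}, of depths $D$ and $N$. It gives height $3S$ and degree $1+D^S\partial^{1+NS}$.\footnote{The definitions and bounds of~\cite{P17} are quoted from memory. Our criteria are defined in full in Section~\ref{criteria}, and no proof depends on~\cite{P17}.} We know of no matching lower bounds.

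\paragraph{Contributions}
Put $E=\binom{S+N}{N}-1$.
\begin{itemize}
\item Stratification alone gives $\ell(G)\le 2_S(10x)$ (Theorem~\ref{elem}). This is optimal up to the constant $10$ (Theorem~\ref{tower}).
\item The three criteria give $\ell(G)\le(6x)^{2D^{NS}(\partial+1)^E}$ (Theorem~\ref{poly}).
\item For $\partial\ge N+E$, no such bound has degree less than $\lceil D/N\rceil^{NS}\lfloor(\partial-N)/E\rfloor^E$ (Theorem~\ref{lower}).
\end{itemize}
So the exponents of $D$ and of $\partial$ are both exact. Without digging $N=1$, and the degree is of order $(D\partial)^S$. In general $E$ is not $O(NS)$, and \eqref{old} is false already for $S=N=3$ (Corollary~\ref{false}). The reason is that one entry of a potential can record the copies of many boxes of higher strata, so the number of pending choices is not bounded by the depth.

Our upper and lower degrees differ by a factor depending on $S$ and $N$. We do not determine this factor, nor the growth of the degree when $\partial$ is fixed and $S,N$ grow.

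\paragraph{Related works}
The criteria are Perrinel's. So are three ideas that we reuse: following paths backwards with only the information of lower strata (his injection lemma), strong acyclicity, and cutting a path where the dependence rank drops (his colonies). The weight theorem comes from~\cite{DL}. The new ingredients of the upper bounds are the walk of Theorem~\ref{elem} and the count of Lemma~\ref{holes}. In the lower bounds, the labels on exponentials are in the spirit of~\cite{RV,P17}. Rebuilding a numeral by iterating the successor is the usual coercion of~\cite{Gir}, and the tower of Theorem~\ref{tower} is the usual one of elementary linear logic. We do not treat the more liberal system $SwLL$ mentioned in~\cite{P17}.

\paragraph{Outline}
Section~\ref{cs} recalls context semantics. Sections~\ref{strat} and~\ref{dep} prove the upper bounds, and Section~\ref{opt} the lower bounds. Section~\ref{app} applies the results to linear logic by levels.

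\section{Context semantics}\label{cs}

\subsection{Contexts and paths}
We use the proof-nets of~\cite{P12}. Their links are axiom, cut, $\otimes,\parr,\forall,\exists,\S$, contraction $?C$, weakening $?W$, dereliction $?D$ and digging $?N$, and their boxes are functorial. We assume $\partial\ge1$. The reverse of an oriented edge $a$ is $\bar a$. The conclusions of the principal door and of the $i$-th auxiliary door of $B$, oriented downwards, are $\sigma(B)$ and $\sigma_i(B)$.

\emph{Signatures} are given by $t::=\se\mid\sL(t)\mid\sR(t)\mid\sN(t,t)$. A \emph{context} is a triple $(a,P,T)$. The \emph{potential} $P$ lists one signature for each box containing $a$, outermost first. The \emph{trace} $T$ is a non-empty list of elements $!_t$, $?_t$ and symbols for the other connectives. A step $\rightsquigarrow$ crosses one link. Axioms and cuts change neither $P$ nor $T$. Going down through $\otimes,\parr,\forall,\exists$ or $\S$ appends a symbol naming the link and the premise. The other downward steps are:
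\[
\begin{array}{ll@{\qquad}ll}
?C: & T.?_t\rightsquigarrow T.?_{\sL(t)}\text{ or }T.?_{\sR(t)} & \text{auxiliary door}: & (P.t,T)\rightsquigarrow(P,T.?_t)\\
?N: & T.?_t.?_u\rightsquigarrow T.?_{\sN(t,u)} & \text{principal door}: & (P.t,T)\rightsquigarrow(P,T.!_t)\\
?D: & T\rightsquigarrow T.?_{\se}
\end{array}
\]
For $?C$ the premise decides between $\sL$ and $\sR$. Upward steps are given by duality: $C\rightsquigarrow C'$ iff $C'^\perp\rightsquigarrow C^\perp$, where $(a,P,T)^\perp=(\bar a,P,T^\perp)$ and $T^\perp$ dualizes each element.

A \emph{token} is a context whose trace begins with some $!_t$, and $t$ is its signature. It is \emph{bare} if its trace is $[!_t]$. A \emph{start} of $B$ is a bare token on $\sigma(B)$. Bare tokens have two more moves:
\[
\text{\emph{jump}: }(\overline{\sigma_i(B)},P,[!_t])\to(\sigma(B),P,[!_t]),\qquad
\text{\emph{fork}: }(\bar h,P,[!_{\sN(t,u)}])\to(\bar g,P,[!_u]),
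\]
where $g$ and $h$ are the premise and the conclusion of a $?N$ link. A \emph{path} is a sequence of $\rightsquigarrow$ steps, jumps and forks. In~\cite{P12} a fork is written by replacing $\sN(t,u)$ with a special signature $\sP(u)$; our paths are the $\mapsto$-paths of that paper. A path \emph{reads} its signature when a bare token on it goes up through $?C$ or $?N$.

The \emph{children} of a token are the tokens reached in one move. There are two children only at a fork, and then the one reached by $\rightsquigarrow$ is the \emph{main} child. A token is \emph{final} if its signature is $\se$ and it goes down a pending edge, or up to a $?W$, or is bare and goes up to a $?D$. It is \emph{sound} if its tree of descendants is finite and all its leaves are final.

\subsection{Copies and weight}
Let $C=(a,[t_1;\dots;t_k],T)$, where $a$ lies in the boxes $B_1\supset\dots\supset B_k$. The \emph{components} of $C$ are the following tokens:
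\begin{itemize}
\item the starts $(\sigma(B_i),[t_1;\dots;t_{i-1}],[!_{t_i}])$;
\item for each decomposition $T=U@[!_u]@U'$, the \emph{$!$-component} $(a,P,[!_u]@U')$;
\item for each decomposition $T=U@[?_u]@U'$, the \emph{$?$-component} $(\bar a,P,[!_u]@U'^\perp)$.
\end{itemize}
A token is one of its own components; the others are its \emph{side} components. It is \emph{canonical} if all its components are sound. A \emph{site} is a pair $(a,P)$ whose components (those of the first kind) are sound.

We use three results from Section~3 of~\cite{P12}, where they are adapted from~\cite{DL}.

\begin{fact}[copies]
The copies of $(B,P)$ are the $t$ such that $(\sigma(B),P,[!_t])$ is sound. Their simplifications correspond to the branches of the tree of this start. Thus $(a,P)$ is a site iff $P$ is a canonical potential of $a$.
\end{fact}

\begin{fact}[weight theorem]\label{weight}
Let $L(\cdot)$ denote canonical potentials, $Si(B,P)$ the simplifications of copies, and $D_G(B)$ the number of doors of $B$. Then
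\[
\ell(G)\le\sum_{e\in E_G}|L(e)|+2\sum_{B}D_G(B)\sum_{P\in L(B)}\ \sum_{u\in Si(B,P)}|u|<\infty .
\]
\end{fact}

\begin{fact}[acyclicity]\label{acyc}
A path that ends in a final token does not contain two bare tokens with the same site.
\end{fact}

Let $V$ be the number of sites and $\tau$ the largest size of the signature of a canonical start. A copy has at most $\tau$ simplifications, each of size at most $\tau$. A door of $B$ together with a canonical start of $B$ gives a canonical potential for the premise of that door. Since $\sum_e|L(e)|=V/2$, Fact~\ref{weight} yields
\begin{equation}\label{W}
\ell(G)\le\tfrac32V\tau^2 .
\end{equation}

\subsection{The criteria}\label{criteria}
\begin{definition}
Let $B$ and $B'$ be boxes.
\begin{itemize}
\item \emph{Stratification:} $B\twoheadrightarrow B'$ if a path without jumps leads from a start of $B$ to $\overline{\sigma(B')}$.
\item \emph{Nesting:} $B\rhd B'$ if a path containing a fork leads from a start of $B$ to a start of $B'$.
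\item \emph{Dependence:} $B\succcurlyeq B'$ if two paths, from starts of $B$ with the same potential, end in bare tokens on $\overline{\sigma_i(B')}$ and $\overline{\sigma_j(B')}$ with $i\ne j$, and at least one of them reads its signature.
\end{itemize}
$G$ \emph{has $S$ strata} if some map from boxes to $\{1,\dots,S\}$, the \emph{stratum}, strictly decreases along $\twoheadrightarrow$. It is \emph{$(S,N,D)$-bounded} if moreover a map to $\{1,\dots,N\}$ strictly decreases along $\rhd$, and a map $d$ to $\{1,\dots,D\}$ strictly decreases along $\succcurlyeq$.
\end{definition}

The first relation is that of~\cite{P12}. The other two follow~\cite{P17}; the clause about reading is ours and only weakens the hypothesis. We do not take $\succcurlyeq_2$ of~\cite{P12} as a hypothesis. As written, it counts only the copies that reach a door with signature $\se$. It is therefore empty on the exponential chain of spindles of that paper once the last box is cut against a contraction.

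\subsection{The forest of a context}
Every signature in a context points to a place on some path. A step moves these pointers by one place.

\begin{lemma}\label{comp}
Let $C\rightsquigarrow C'$. For some list $I$, the components of $C$ are its $!$-components, the children of the $?$-components of $C'$, and $I$. The components of $C'$ are the children of the $!$-components of $C$, its $?$-components, and $I$. A child of a $!$-component (of a $?$-component) is of the same kind, unless it is reached by a jump.
\end{lemma}
\begin{proof}
The component of a box that is not crossed goes into $I$. The component of a trace element that is not touched makes the same step (for $!$) or the dual step (for $?$). For touched elements it is enough, by duality, to consider $!$.

Going up through $?C$ removes $\sL$ or $\sR$, as the step of the component does. Going up through $?N$ turns $!_{\sN(t,u)}$ into $!_t.!_u$, whose components are the two children. Going up through $?D$ erases $!_\se$, whose component is final. Going up through an auxiliary door moves a signature into the potential, and the new component is the result of the jump. Going down through a principal door moves a signature into the trace without changing its component, which goes into $I$.
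\end{proof}

Hence the children of a canonical token are canonical. Also, if a token has sound side components, then so does any parent of it.

From now on we remove from the tree of a sound token every node that has no bare descendant, counting a node as its own descendant. The leaves are then bare and have signature $\se$. If the main child is removed at a fork, the signature there is some $\sN(\se,u)$. The \emph{spine} is the branch that takes the main child whenever it is present. A path that takes a main child \emph{passes} the fork rooted at the other child.

The \emph{forest} of a site or of a canonical token consists of the trees of its components. We order the forest of a site by listing outer boxes first, and each fork before the corresponding main subtree. By Lemma~\ref{comp}, a step deletes some roots of the forest and adds some new roots. The other nodes \emph{persist}, with their subtrees. A fork move also abandons the main subtree.

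Say that a non-bare token $(\sigma(B),P,T.!_u)$ \emph{exits} the start $(\sigma(B),P,[!_u])$, and that $(\overline{\sigma(B)},P,T.?_u)$ \emph{enters} it. Along a path between bare canonical tokens we get:
\begin{quote}
$(\star)$ A start that disappears from the forest lies on the path, is exited by it, or lies in an abandoned subtree. A start that appears in the forest is entered by the path.
\end{quote}

\section{Stratification}\label{strat}
In this section and the next, $G$ has $S$ strata. We reveal the sites in $S$ rounds. In each round, what is already known suffices to follow the relevant paths backwards.

\subsection{Levels and views}
\begin{definition}
The \emph{block} of a canonical start $K$ is the set of nodes of its tree reached without a jump. Its \emph{level} $\lev(K)$ is the largest stratum of a box $B$ such that a node of the block lies on $\sigma(B)$. An \emph{$s$-path} is a path in the tree of a canonical start, from the root to a bare node, on which all starts except possibly the last node have level at most $s$.
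\end{definition}

\begin{lemma}\label{level}
An $s$-path exits only starts of level at most $s$, and enters only starts of level less than $s$.
\end{lemma}
\begin{proof}
Let $C$ be a node in the block of a start $K$ of $B$. Suppose $C$ exits $Y$, and follow $\rightsquigarrow$ from $C$ to the next bare node. That node has no side $!$-component. By Lemma~\ref{comp}, every node of the block of $Y$ therefore occurs as a $!$-component on the way. It lies on the same oriented edge as a node of the block of $K$, so $\lev(Y)\le\lev(K)$.

Suppose $C$ enters $Y$, and go back to the previous bare node. Dually, every node of the block of $Y$ occurs as a $?$-component on the way. If one lies on $\sigma(B')$, the block of $K$ reaches $\overline{\sigma(B')}$, so $B\twoheadrightarrow B'$. Hence $\lev(Y)$ is less than the stratum of $B$, which is at most $\lev(K)$.
\end{proof}

\begin{definition}
The \emph{shape} of a token is its oriented edge and its trace with the signatures erased. The \emph{route} of a path is its sequence of shapes. A \emph{mask} of a forest is a set $M$ of starts, none an ancestor of another. The \emph{view modulo $M$} is the forest cut below the nodes of $M$, with these nodes marked and only shapes kept. The view of a site also includes its oriented edge.

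The \emph{$s$-holes} of a forest are its topmost starts of level greater than $s$. The \emph{$s$-view} is the view modulo the $s$-holes. The number of $s$-views of sites is $V_s$.
\end{definition}

A view determines the signatures, except for the subterms carried by the masked nodes. It also shows the level of every unmasked start. So a view modulo starts of level greater than $s$ determines the $s$-view. We have $V_0\le2x$ and $V_S=V$.

\begin{lemma}[transport]\label{transport}
Let $\gamma$ be a path between bare canonical tokens $C$ and $C'$, with sites $w$ and $w'$. Let $M$ be a mask of $w'$ whose nodes persist from the forest of $C$.
\begin{enumerate}
\item[(i)] Given the route, the view of $w'$ modulo $M$ determines the views modulo $M$ of $w$ and of the passed forks, and conversely.
\item[(ii)] If $C'$ is not a start and $C$ is the bare token preceding it, the view of $w'$ modulo $M$ determines the route.
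\item[(iii)] If the subterms carried by $M$ are replaced by arbitrary signatures, we get a path with the same route.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the view of the side components. Jumps and forks do not change it. By Lemma~\ref{comp}, a $\rightsquigarrow$ step adds and deletes roots whose shapes are given by the route. When a fork is passed, its tree joins the side components. No masked node is added or deleted. Each of these operations can be undone, which gives~(i).

For (ii), go backwards. A bare token going up the premise of a $?N$ comes from a fork move. Any other token that is not a start comes from a $\rightsquigarrow$ step. The shape determines this step, except when it went down through a $?C$. In that case the premise is shown by the child of the last $?$-component. This component is not a start, so its child is in the view.

For (iii), a step inspects a signature only when going up through $?C$, $?N$ or $?D$. It then looks at the head symbol of a component whose strict descendants all carry proper subterms. This component is not a start, so the symbol is outside the masked subterms.
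\end{proof}

By $(\star)$ and Lemma~\ref{level}, the hypothesis on $M$ holds in two situations.
\begin{itemize}
\item[(F)] $\gamma$ is part of an $s$-path, and $M$ consists of the $s$-holes of $w$ and of the passed forks. So the route and the $s$-views of $w$ and of the passed forks determine the $s$-view of $w'$.
\item[(B)] $\gamma$ is part of an $(s+1)$-path, and $M$ is any mask of $w'$ made of starts of level greater than $s$.
\end{itemize}

\subsection{Strong acyclicity}
Let $\mathcal G_s$ be the graph on $s$-views of sites defined as follows. Whenever $C$ and $C'$ are consecutive bare nodes of an $(s+1)$-path, there is an arc from the $s$-view of the site of $C$ to that of the site of $C'$.

\begin{lemma}\label{strong}
$\mathcal G_s$ is acyclic.
\end{lemma}
\begin{proof}
Take an arc coming from $C,C'$, with sites $w,w'$. Let $v'$ be any site with the same $s$-view as $w'$. Mask the $s$-holes of $w'$ and substitute the signatures carried by those of $v'$. By (B) and Lemma~\ref{transport}(iii), we get a path from some $(v,[!_u])$ to $(v',[!_{u'}])$. Here $u'$ may be chosen freely, since it is not inspected.

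By Lemma~\ref{comp}, $v$ is a site. Going backwards, the views of the side components undergo the same operations on the two paths. So the $s$-holes of $v'$ persist from the beginning of the new path, and $v$ has the same $s$-view as $w$.

Given a cycle, begin with a bare canonical token at one of its vertices and repeat this construction backwards. We get paths to a final token with arbitrarily many bare tokens. There are finitely many sites, so this contradicts Fact~\ref{acyc}.
\end{proof}

\subsection{Elementary bound for stratified proof-nets}
Counting whole signature trees costs two exponentials per round. Instead we describe a site by a single walk which never repeats an $s$-view.

\begin{theorem}\label{elem}
If $G$ has $S$ strata, then $\ell(G)\le2_S(10x)$.
\end{theorem}
\begin{proof}
We show that $V_{s+1}\le4^{V_s}$. Let $z$ be a site with at least one $s$-hole, and let $Y$ be its last $s$-hole. We define a new site $z'$ and a tag in $\{1,2,3\}$. If $\lev(Y)>s+1$, put $Z=Y$; then $z'$ is the site of $Z$ (tag~1). Otherwise let $Z$ be the last node of the spine of $Y$ that lies in its block. If $Z$ is a leaf, $z'$ is its site (tag~2). If not, $Z=(\overline{\sigma_i(B)},Q,[!_u])$, and $z'$ is the upward premise of this door with potential $Q.u$ (tag~3). In all cases the path $\gamma$ to $Z$, from the root of the tree containing $Y$, is an $(s+1)$-path.

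\emph{The walk $z,z',z'',\dots$ descends.} Define the rank of a start as the length of the longest path of $\mathcal G_s$ from the $s$-view of its site. By (F), the multiset of the ranks of the $s$-holes of $z$ depends only on the $s$-view of $z$.

By (B), an $s$-hole $H'$ of $z'$ persists from $z$, so it descends from an $s$-hole $H$ of $z$. Suppose $H'\neq H$. Each start on the path from $H$ to $H'$, other than $H'$, has either disappeared or persists above $H'$. In the first case its level is at most $s+1$, by $(\star)$ and Lemma~\ref{level}. In the second its level is at most $s$. So this path is an $(s+1)$-path, and $H'$ has smaller rank than $H$.

Thus each hole of $z$ is either kept or replaced by finitely many holes of smaller rank, and $Y$ is not kept. The multiset of ranks strictly decreases in the multiset order~\cite{DM}. So the walk reaches a site without $s$-holes, and its sequence of $s$-views is determined by their set. There are at most $4^{V_s}$ tagged sequences.

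\emph{The tagged sequence determines the $(s+1)$-view of $z$.} We argue backwards along the walk. At the last site the $s$-view and the $(s+1)$-view coincide. Suppose the $(s+1)$-view of $z'$ is known. The route of $\gamma$ up to $Y$ is shown by the $s$-view of $z$. The rest of it follows from Lemma~\ref{transport}(ii). By (B) and Lemma~\ref{transport}(i), we get the $(s+1)$-views of the earlier trees of $z$ and of the forks passed by $\gamma$. The $(s+1)$-view of the subtree of $Z$ is a hole, a leaf, or part of the view of $z'$, according to the tag. The rest of the forest of $z$ has no $s$-hole, because $Y$ is the last one, so it is shown by the $s$-view of $z$.

This proves $V_{s+1}\le4^{V_s}$, hence $5V_{s+1}\le2^{5V_s}$. Every path from a canonical start to a bare node is an $S$-path. By Lemma~\ref{strong} it has at most $V_{S-1}$ bare nodes, so $\tau\le2^{V_{S-1}}$. By~\eqref{W}, $\ell(G)\le\frac32\,16^{V_{S-1}}\le2^{5V_{S-1}}\le2_S(10x)$.
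\end{proof}

\section{Dependence control}\label{dep}
Now let $G$ be $(S,N,D)$-bounded. We encode $(s+1)$-views by words of bounded length whose letters are $s$-views.

\subsection{Bound on the number of routes}
\begin{lemma}\label{route}
Let $\gamma$ be an $(s+1)$-path from a start of $B$ which jumps only to boxes $B'$ with $d(B')\ge d(B)$. Its route is determined by the $(s+1)$-view of its first site and the $s$-view of its last site.
\end{lemma}
\begin{proof}
Take two such paths with the same data and go backwards along their bare nodes. We keep the invariant that the current sites have the same $s$-view. If the current nodes are not starts, Lemma~\ref{transport}(i,ii) and (B) give the same route back to the previous bare nodes, and preserve the invariant.

Suppose they are starts of $B'$. If both are initial, we are done. If only one is initial, the other path visits an $s$-view twice, against Lemma~\ref{strong}. Otherwise they are reached by jumps from doors $i$ and $j$, and it suffices to show $i=j$.

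Assume $i\ne j$. By (F) and Lemma~\ref{transport}(iii), the second path can be replayed from the initial potential of the first. If either path has read its signature before the jump, then $B\succcurlyeq B'$, against $d(B')\ge d(B)$. If neither has, one of the two routes is a proper prefix of the other, and no fork is passed. By (F), the longer path then visits the current $s$-view twice, again against Lemma~\ref{strong}.
\end{proof}

\subsection{Digging and the number of holes}
The \emph{nest} $\nu(K)$ of a canonical start is the largest $j$ such that its tree contains starts $K_1,\dots,K_j$, each reached from the previous one by a path containing a fork. Then $\nu(K)\le N$. The nest does not increase along paths, and it strictly decreases along a path containing a fork.

Fix a round $s$. A \emph{segment} of $K$ is an initial part of its spine, all of whose starts have level at most $s+1$, and which ends at a node $Z$ that is a leaf or jumps to a start $K^+$. Its \emph{own holes} are the $s$-holes of the site of $Z$ that persist from the tree of $K$. They lie in passed forks, so their nest is less than $\nu(K)$.

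\begin{lemma}\label{own}
Every start in the tree of $K$ which descends neither from an own hole nor from $K^+$ has level at most $s+1$.
\end{lemma}
\begin{proof}
A spine abandons no subtree. If the start disappears, or is $Z$, apply $(\star)$ and Lemma~\ref{level}. Otherwise it persists in the site of $Z$. An $s$-hole of that site above it, or equal to it, would persist from the forest of $K$ by (B), and would be an own hole. So there is none, and its level is at most $s$.
\end{proof}

Let $h_s(\mu)$ be the largest number of $s$-holes of nest $\mu$ in one site.

\begin{lemma}\label{holes}
$1+h_s(\mu)\le(\partial+1)^{\binom{s+N-\mu}{s}}$.
\end{lemma}
\begin{proof}
The $0$-holes are the roots, so $h_0(\mu)\le\partial$. Fix $s$ and $\mu$. Let $g(\lambda)$ be the largest number of $(s+1)$-holes of nest $\mu$ in the tree of a canonical start $K$ with $\nu(K)\le\lambda$. It is $0$ for $\lambda<\mu$.

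If $\lev(K)>s+1$, the tree has one hole. Otherwise take the longest segment of $K$. Then $K^+$, if it exists, is an $(s+1)$-hole. By Lemma~\ref{own}, all other $(s+1)$-holes descend from own holes. So for $\lambda\ge\mu$, by induction on $\lambda$,
\[
g(\lambda)\le1+\sum_{\mu\le\lambda'<\lambda}h_s(\lambda')g(\lambda')\le\prod_{\mu\le\lambda'<\lambda}(1+h_s(\lambda')).
\]
Every $(s+1)$-hole of a site descends from an $s$-hole. Therefore
\[
1+h_{s+1}(\mu)\le1+\sum_{\lambda=\mu}^Nh_s(\lambda)g(\lambda)\le\prod_{\lambda=\mu}^N(1+h_s(\lambda)).
\]
We conclude with the identity $\sum_{\lambda=\mu}^N\binom{s+N-\lambda}{s}=\binom{s+1+N-\mu}{s+1}$.
\end{proof}

\subsection{Polynomial bound}
Put $\kappa_s=D^{Ns}(\partial+1)^{\binom{s+N}{N}-1}$.

\begin{theorem}\label{poly}
If $G$ is $(S,N,D)$-bounded, then $\ell(G)\le(6x)^{\kappa_S+2D\kappa_{S-1}}\le(6x)^{2\kappa_S}$.
\end{theorem}
\begin{proof}
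Fix $s<S$. The letters are a symbol \emph{stop} and the pairs made of an $s$-view of a site and a bit. There are at most $3V_s$ letters.

\emph{Encoding.} Let $K$ be a canonical start of $B$. If $\lev(K)>s+1$, its code is \emph{stop}. Otherwise follow its spine up to the first jump whose target $K^+$ has level greater than $s+1$ or belongs to a box with smaller $d$ than $B$. If there is no such jump, go to the leaf. This is a segment; let $Z$ be its last node. The code of $K$ consists of:
\begin{enumerate}
\item the $s$-view of the site of $Z$, with a bit telling whether $K^+$ exists and has level at most $s+1$;
\item the codes of the own holes, in the order of the tree of $K$;
\item the code of $K^+$, if the bit is set.
\end{enumerate}
The code of a site is its $s$-view followed by the codes of its $s$-holes, in order.

\emph{Decoding.} We claim that, given the $(s+1)$-view of the site of $K$, one can find where the code of $K$ ends and recover the $(s+1)$-view of its tree. The proof is by induction on the tree. The first letter gives the route of the segment, by Lemma~\ref{route}. By (B) and Lemma~\ref{transport}(i), it also gives the view of the tree modulo the own holes and $K^+$. By Lemma~\ref{own}, it remains to graft the $(s+1)$-views of these subtrees.

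Let $Y$ be the next one to be decoded. The path from $K$ to $Y$ is an $(s+1)$-path. The forks that it passes precede $Y$, so their $(s+1)$-views are already known. By (F) we know the $(s+1)$-view of the site of $Y$, and the induction hypothesis applies. The same argument, applied to each tree in turn, decodes the $(s+1)$-view of a site.

\emph{Length.} Put $A(\lambda)=\prod_{\mu<\lambda}(1+Dh_s(\mu))$, so that $A(\lambda)=1+\sum_{\mu<\lambda}h_s(\mu)\,DA(\mu)$. By induction, a start of $B$ of nest at most $\lambda$ has a code of length at most $d(B)A(\lambda)$. Indeed, items 1 and 2 take at most $A(\lambda)$ letters, and item 3 at most $(d(B)-1)A(\lambda)$. By Lemma~\ref{holes}, the code of a site thus has length at most
\[
k=A(N+1)\le D^N(\partial+1)^{\binom{s+N}{s+1}}=\kappa_{s+1}/\kappa_s .
\]
Padding the codes to length $k$ gives $V_{s+1}\le V_s(3V_s)^{k-1}$, that is, $3V_{s+1}\le(3V_s)^k$. Hence $3V_s\le(6x)^{\kappa_s}$ for all $s\le S$.

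\emph{Size of copies.} Consider the path from a canonical start to a bare node of its tree. Cut it at each jump to a box whose $d$ is smaller than that of the box where the current piece began. There are at most $D$ pieces. By Lemma~\ref{route}, each is determined by its first node and one $(S-1)$-view. So the tree has at most $2V_{S-1}^D$ bare nodes. Every symbol of the signature other than $\se$ is read at a separate bare node, so $\tau\le4V_{S-1}^D$. By~\eqref{W},
\[
\ell(G)\le24\,V_SV_{S-1}^{2D}\le(3V_S)(3V_{S-1})^{2D}\le(6x)^{\kappa_S+2D\kappa_{S-1}}.
\]
Finally $2D\kappa_{S-1}\le\kappa_S$, because $\partial\ge1$.
\end{proof}

\section{Optimality}\label{opt}

\subsection{Coloured terms}
We write proof-nets as linear $\lambda$-terms with types $X$, $A\multimap B$ and $!_\gamma A$. An abstraction is a $\parr$ link, an application is a $\otimes$ link with a cut, and $\der$ is a dereliction with a cut. The \emph{colour} $\gamma=(c,i)$ is only an annotation. Its \emph{name} $c$ is a non-empty list of positive integers, and its \emph{index} $i$ is a positive integer. The \emph{stratum} of $\gamma$ is the last entry of $c$. Besides dereliction, we allow the following.
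\begin{itemize}
\item Contraction and weakening of variables whose colour has odd index.
\item \emph{Promotion} $!_\gamma t$, where $\gamma$ and the colours of the free variables of $t$ have odd index. This is a box with one auxiliary door per free variable and a $?N$ link under each of these doors. It is \emph{tame} if $\gamma=(c,i)$ and the free variables have distinct names of the form $c.j$.
\item A digging $\delta:\,!_{(c,2j+1)}A\multimap\,!_{(c,1)}!_{(c,2j)}A$ and an axiom $\iota:\,!_{(c,2j)}A\multimap\,!_{(c,2j-1)}A$.
\item \emph{Merges}: boxes with zero or two auxiliary doors, all their doors having one colour of even index.
\end{itemize}
We also require:
\begin{quote}
(W) If a box has type $!_\gamma A$, every colour with a negative occurrence in $A$ has a greater stratum than $\gamma$.
\end{quote}

\begin{lemma}\label{colour}
If all boxes have colours of stratum at most $S$, the net has $S$ strata. If moreover promotions are tame, names have length at most $N$ and indices are less than $2p$, then it is $(S,N,N(p-1)+1)$-bounded.
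\end{lemma}
\begin{proof}
Consider any path from a start of $B$. Read from right to left, the trace of each token is the address of a subformula $!_\gamma A$ in the formula of its oriented edge; each rule preserves this. Call $\gamma$ the colour of the token. It is initially the colour of $B$, and it changes only in three ways:
\begin{itemize}
\item at $\iota$, the index decreases;
\item at $\delta$, the index decreases, and it becomes $1$ if the fork is taken;
\item at a fork under a promotion, the token takes the colour of that box and can only jump.
\end{itemize}
The third way is the only way to jump into a promotion.

A path without jumps that reaches $\overline{\sigma(B')}$ has kept the name of $B$. Its colour then occurs negatively in the type of the contents of $B'$. By (W), the stratum decreases along $\twoheadrightarrow$.

With tame promotions, a jump into a promotion deletes the last entry of the name. After a fork at $\delta$ the index is $1$, so the next jump is not into a merge. Hence the length of names decreases along $\rhd$.

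All names on paths from $B$ are prefixes of the name of $B$. So these paths reach at most one auxiliary door of a given promotion, and $B\succcurlyeq B'$ forces $B'$ to be a merge. Put $d=N(p-1)+1$ on promotions, and $d=(|c|-1)(p-1)+j$ on merges of colour $(c,2j)$. The pair $(|c|,i)$ never increases lexicographically along a path, and signatures are read only at odd indices. So $d$ decreases along $\succcurlyeq$.
\end{proof}

An \emph{$s$-monoid} is a type $!\cdots!(B\multimap B)$ whose leading colours, if any, have even index and stratum $s$, and in which all colours of $B$ have stratum greater than $s$. It has a linear product and a unit. On $B\multimap B$ these are $g\cdot h=\lambda a.g(ha)$ and the identity. On $!A$ they are merges around those of $A$. We abbreviate the colour $([s],1)$ to $[s]$. For an $s$-monoid $A$, put
\[
\Nat[A]=\,!_{[s]}A\multimap A,\qquad \zero=\lambda f.1,\qquad \suc=\lambda k.\lambda f.\ \der f\cdot(kf).
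\]
A term \emph{computes} $m$ if, once exponentials are erased, its $\beta$-normal form is the Church numeral $m$.

\begin{lemma}\label{long}
Let a closed term of type $\Nat[X\multimap X]$ compute $m$. Suppose that all its applications of functions of type $X\multimap X$ lie in one occurrence of $\suc$. Then its net has a reduction of length at least $m/2$.
\end{lemma}
\begin{proof}
Reduce only cuts at depth $0$. When none remains, there is no box, because the conclusion contains no $!$. So the net is normal, and it has $m$ tensors of type $X\otimes X^\perp$. The term $\suc$ has two such tensors and no box, and it is copied only as a whole. So at least $m/2$ copies of it reach depth $0$. The link $\lambda k$ of each copy is absent from the normal form, and only a multiplicative step of its own can remove it.
\end{proof}

\subsection{The height of the tower}
\begin{theorem}\label{tower}
For all $S,n\ge1$ there is a net with $S$ strata, depth at most $2$ and $O(n+S)$ edges such that $\ell(G)\ge2_S(n)/2$.
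\end{theorem}
\begin{proof}
Let $\Nat=\,!_{[S+1]}(X\multimap X)\multimap X\multimap X$. Put $A_S=\Nat\multimap\Nat$ and $g_S=\suc$. For $1\le s\le S$, put $A_{s-1}=\,!_{[s]}A_s\multimap\,!_{[s]}A_s$ and $g_{s-1}=\lambda f.\,!_{[s]}(\der f\cdot\der f)$. Let $u_1=g_0(\cdots g_0(!_{[1]}g_1))$, with $n$ occurrences of $g_0$, and $u_{s+1}=\der(u_s)(!_{[s+1]}g_{s+1})$. After erasure, $u_s$ is the $2_s(n)$-th iterate of $g_s$. Condition (W) holds. Apply Lemmas~\ref{colour} and~\ref{long} to $\der(u_S)\,\zero$.
\end{proof}

\subsection{The degree of the polynomial}
Fix $N$ and $r\ge1$. We first iterate an operator $r^{\binom{s+N-|c|}{s}}$ times, using only $s$ auxiliary strata. The point is that an environment can get into a box through its principal door, as an argument. This costs a stratum but no nesting.

Let $\q:\,!_\gamma\alpha\multimap\alpha$ be closed, where $\gamma$ has name $c$ and odd index, and $!_\gamma\alpha$ satisfies (W). Let $b:\alpha$ have free variables $\Gamma$. We assume that these have index $1$ and distinct names $c.j$, and that there are none if $|c|=N$. We also assume that all colours in $\alpha$ and in the types of $\Gamma$ have stratum greater than $s$. If $s=0$ or $|c|=N$, put
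\[
\Pow_s(\q,b)=\q(!_\gamma\,\q(!_\gamma\cdots\q(!_\gamma b)))\qquad(r\text{ boxes}).
\]
Otherwise let $\alpha'=\Gamma\multimap\alpha$ (curried), let $R$ be a new variable of type $!_{(c.s,1)}\alpha'$, and put
\[
\Psi=\lambda R.\lambda\Gamma.\ \Pow_{s-1}(\q,\ \der(R)\,\Gamma),\qquad
\Pow_s(\q,b)=\Pow_s(\Psi,\ \lambda\Gamma.b)\ \Gamma .
\]

\begin{lemma}\label{pow}
Let $k=\binom{s+N-|c|}{s}$. The term $\Pow_s(\q,b)$ is well defined. Its new boxes are tame promotions satisfying (W). They have colour $\gamma$, or else stratum at most $s$ and a name of length at most $N$. Its depth exceeds those of $\q$ and $b$ by at most $rk$. After erasure it is $\beta$-equal to $\q$ applied $r^k$ times to $b$.
\end{lemma}
\begin{proof}
The recursive calls decrease $s$ or lengthen $c$. In the first call the variables are $\Gamma$ and $R$. Their names are distinct, and all colours have stratum at least $s$. In the second call the body is closed. All colours of $\alpha'$ have stratum greater than $s$, so the type of $R$ satisfies (W). Thus the assumptions hold in both calls.

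Let $k_1=\binom{s-1+N-|c|}{s-1}$ and $k_2=\binom{s+N-|c|-1}{s}$, so that $k=k_1+k_2$. After erasure, $\Psi R\,\Gamma=\q^{r^{k_1}}(R\,\Gamma)$. Hence $\Psi^{r^{k_2}}(\lambda\Gamma.b)\,\Gamma=\q^{r^{k_1}r^{k_2}}b$. The depths add up to $rk_1+rk_2$.
\end{proof}

\begin{theorem}\label{lower}
Let $S,N,p,r\ge1$ and $E=\binom{S+N}{N}-1$. For every $n\ge1$ there is an $(S,N,N(p-1)+1)$-bounded net of depth at most $rE+N$, with $O_{S,N,p,r}(n)$ edges, such that
\[
\ell(G)\ge\tfrac12\,n^{p^{NS}r^E}.
\]
Consequently, for $\partial\ge N+E$, the infimum of the $k$ such that $\ell(G)=O(x^k)$ on $(S,N,D)$-bounded nets of depth at most $\partial$ lies between
\[
\lceil D/N\rceil^{NS}\lfloor(\partial-N)/E\rfloor^E\qquad\text{and}\qquad2D^{NS}(\partial+1)^E .
\]
\end{theorem}
\begin{proof}
For each $(s+1)$-monoid $A$ we define a closed term $\m_s[A]:\Nat[A]$, which computes a number $m_s$ independent of $A$. Let $\m_0[A]=\lambda f.\,\der f\cdot(\cdots\der f)$, with $n$ factors, so that $m_0=n$.

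Let $s\ge1$, and let $c_\mu=[s;\dots;s]$ have length $\mu$. For $1\le\mu\le N$, $1\le j\le p$ and each $s$-monoid $A$, we define closed terms $\q^j_\mu[A]:\,!_{(c_\mu,2j-1)}A\multimap A$ by
\begin{align*}
\q^1_1[A]&=\m_{s-1}[A],\\
\q^{j+1}_\mu[A]&=\lambda f.\ \q^j_\mu[A]\Big(\iota\big(\q^1_\mu[\,!_{(c_\mu,2j)}A\,](\delta f)\big)\Big),\\
\q^1_{\mu+1}[A]&=\lambda f.\ \Pow_{s-1}(\q^p_\mu[A],\ \der f).
\end{align*}
For an $(s+1)$-monoid $A$, the type $\Nat[A]\multimap\Nat[A]$ is an $s$-monoid. We put
\[
\m_s[A]=\Pow_{s-1}\big(\q^p_N[\Nat[A]\multimap\Nat[A]],\ \suc\big)\ \zero .
\]
The assumptions of Lemma~\ref{pow} hold, since the colours of an $s$-monoid have stratum at least $s$. Condition (W) holds for the boxes named $c_\mu$, since in an $s$-monoid the colours of stratum $s$ occur only positively.

If $\q^1_\mu$ computes $m$, then $\q^p_\mu$ computes $m^p$. By Lemma~\ref{pow},
\[
\log m_s=\log m_{s-1}\cdot\prod_{\mu=1}^Np\,r^{\binom{s-1+N-\mu}{s-1}}=\log m_{s-1}\cdot p^Nr^{\binom{s+N-1}{s}}.
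\]
Since $\sum_{s=1}^S\binom{s+N-1}{s}=E$, we get $m_S=n^{p^{NS}r^E}$.

Let $G$ be the net of $\m_S[X\multimap X]$. The calls to $\Pow$ contribute at most $rE$ to its depth. Each monoid used has at most $N$ leading $!$, so its product and unit have depth at most $N$. Apart from a number of occurrences of $\m_0$ that is independent of $n$, the term does not depend on $n$. So its size is $O(n)$. Lemma~\ref{colour} gives the criteria and Lemma~\ref{long} gives the length.

For the last statement take $p=\lceil D/N\rceil$ and $r=\lfloor(\partial-N)/E\rfloor$, and use Theorem~\ref{poly}.
\end{proof}

\begin{coro}\label{false}
The degree~\eqref{old} is incorrect. More generally, no degree of the form $f(S,N,D)\,\partial^{O(NS)}$ is valid.
\end{coro}
\begin{proof}
Take $p=1$. There are no merges, so every jump shortens the name. A pair $B\succcurlyeq_2B'$ of~\cite{P12} requires a path from $B$ that jumps to $B'$, whichever way copies are counted. So $\succcurlyeq_2$ is acyclic, of depth at most $N-1$, and the hypotheses of~\cite{P12} hold. For $S=N=3$ we have $E=19$. The degree is then at least $r^{19}$, whereas \eqref{old} is $O(r^{18})$. For the second claim, take $S=N$ large.
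\end{proof}

\section{Applications}\label{app}
Consider a net of $L^3$~\cite{BM} with levels in $\{0,\dots,l\}$, where $l\ge1$. By Section~6 of~\cite{P12}, the level of the principal edge strictly decreases along $\twoheadrightarrow$. This level is less than $l$, so the net has $l$ strata. A net of $L^4$ has moreover no digging and at most one auxiliary door per box. So $\rhd$ and $\succcurlyeq$ are empty, and $N=D=1$. Theorems~\ref{elem} and~\ref{poly} give the following.

\begin{coro}
Every reduction of such an $L^3$ net has length at most $2_l(10x)$. For an $L^4$ net the length is at most $(6x)^{(\partial+3)(\partial+1)^{l-1}}$.
\end{coro}

For $L^3$, the strong bound of~\cite{P12} has height $3l+1$, and the bound of~\cite{BM} for one particular strategy has height $2l$. For $L^4$, the degree obtained from~\eqref{old} with $l$ strata is $3+16(\partial+1)^{2l}$.

\end{document}
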